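\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Pm}{{\cal P}}

\title{\sc A universal bound on the power\\ from metastable black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The claim that a metastable black hole could radiate $10^{16}$~W was
answered in {\tt arXiv:0808.4087} with a blackbody estimate, whose use in a
microcanonical setting was then disputed. We replace that estimate by an
inequality. Causality and passivity limit the photon luminosity of any
emitter of optical radius $b$ to $(\pi^3/15)\,b^2T^4[1+3(bT)^{-2/3}]^3$,
whatever its interior, with $T$ defined directly from the density of states.
The coefficient $\pi^3/15$ and the exponent $2/3$ are optimal. The claimed
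luminosity exceeds the bound by more than seventeen orders of magnitude.
\end{abstract}

Plaga \cite{Plaga} has proposed that a collider-produced black hole, in a
model with warping scale $L\sim10^{-5}$~cm, could grow to a mass of about
1~kg and then radiate $5\times10^{16}$~W inside the Earth, evading the
analysis of stable black holes in \cite{GM}. The proposal uses the
microcanonical emission law of Casadio and Harms \cite{CH}. Giddings and
Mangano \cite{GMc} pointed out that the Hawking power of a black hole of
this size is only of order $0.1\,\mu$W. Their estimate takes the gray-body
factor to be of order one, keeps the usual relation between temperature and
radius throughout the transition to four dimensions, and takes the
microcanonical power to lie below the canonical one. Plaga replied, in an
appendix to \cite{Plaga}, that this presupposes the canonical treatment.
Later studies \cite{CFH,CFHM} found no catastrophic growth, but for
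particular metrics, entropy functions and parameter ranges. Here we derive a
bound that needs none of the three assumptions, and no knowledge of the
geometry near the hole.

To state the bound, we first specify what is assumed.
\begin{itemize}
\item[(i)] Outside some sphere $r=a$, photons propagate freely in a static,
asymptotically flat four-dimensional metric
$ds^2=-N^2dt^2+dr^2/h+r^2d\Omega_2^2$, with $N$ and $h$ positive functions
of $r$. Let $x=\int_a^r dr/(N\sqrt h)$. We call $b$ an optical radius if
\be\label{b}
r/N\le b+x\qquad\hbox{for all }x\ge0 .
\ee
If $h\le1$ and $N$ is nondecreasing, then $d(r/N)/dx\le\sqrt h\le1$, and one
can take $b=a/N(a)$.
\item[(ii)] The response of the region $r<a$ to the field is linear,
time-independent, causal and passive. Passive means that, starting from
rest, it never returns more wave energy than it has received. This region
need not be spherical or four-dimensional, and no gravitational field
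equations are imposed on it.
\item[(iii)] The power $P=dE/dt$ emitted at mass $M$ is given by the
microcanonical law
\be\label{law}
P=\sum_j\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,\Gamma_j(\omega)\,n_M(\omega),
\qquad
n_M(\omega)=\sum_{1\le k\le M/\omega}e^{S(M-k\omega)-S(M)} .
\ee
Here $e^{S}$ is the density of states, $j$ labels the partial waves, and
$\Gamma_j=(1-{\cal S}{\cal S}^\dagger)_{jj}$ is the gray-body factor
obtained from the scattering matrix ${\cal S}$ (see {\it e.g.}\
\cite{KBEK}).
\end{itemize}
The occupation number in (\ref{law}) is that of eq.~(9) of \cite{CH}; we
return to its normalization below. Now let $T>0$ be any number such that
\be\label{T}
S(M)-S(M-\epsilon)\ge\epsilon/T\qquad\hbox{for }0\le\epsilon\le M .
\ee
Our result is that, for all values of $bT$,
\be\label{main}
P\;\le\;\Pm(b,T)\equiv\frac{\pi^3}{15}\,T^2\Big[(bT)^{2/3}+3\Big]^3 .
\ee
For large $bT$ this approaches $P_{SB}=\pi^3b^2T^4/15$, the Stefan-Boltzmann
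power of a black sphere of radius $b$. Conversely, there is an emitter
obeying (i)--(iii) for which
\be\label{lower}
P\ge P_{SB}\Big[1+0.06\,(bT)^{-2/3}\Big]
\ee
once $bT$ is large enough. Thus neither the leading term of (\ref{main}) nor
the order of its first correction can be improved.

The statistical part of the derivation is immediate, since (\ref{T}) gives
\be\label{planck}
n_M(\omega)\le n_T(\omega)\equiv\frac1{e^{\omega/T}-1}.
\ee
The difficulty is in the gray-body factors. At any one frequency, a resonant
interior can make $\Gamma_j$ close to 1 in arbitrarily many partial waves,
so that $\sum_j\Gamma_j$ has no upper bound \cite{MST}. We will show that
its integral does:
\be\label{Q}
Q(\Omega)\equiv\sum_j\int_0^\Omega\omega\,\Gamma_j\,d\omega
\;\le\;\frac{\Omega^2}{2}\Big[(b\Omega)^{2/3}+3+\sqrt8\Big]^3 .
\ee
There are three steps: a sum rule for each partial wave, its application
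under the centrifugal barrier, and the sum over partial waves.

First, the sum rule. For each $l\ge1$ there are $2(2l+1)$ real partial
waves, which for $x>0$ obey
\be\label{wave}
-\psi''+V\psi=\omega^2\psi,\qquad
V=l(l+1)\frac{N^2}{r^2}\ge\frac{l(l+1)}{(b+x)^2}.
\ee
Fix one of them, and let all the others be purely outgoing. These can only
carry energy away, so the chosen wave sees a passive termination at $x=0$.
By the standard characterization of such terminations \cite{YCC}, either
$\psi(0)=0$, in which case $\Gamma_j=0$, or for time dependence $e^{-izt}$
\be\label{bc}
\psi'(0)=-izY(z)\,\psi(0),
\ee
where $Y$ is analytic for $\im z>0$, with $\re Y\ge0$ and
$Y(-\bar z)=\overline{Y(z)}$. Such a function has boundary values at almost
every real $\omega$. Let $f\sim e^{i\omega x}$ be the outgoing solution of
(\ref{wave}), for which $\im(\bar ff')=\omega$. The solution obeying
(\ref{bc}) is $\phi=\bar f+\rho f$, with $|\rho|=|{\cal S}_{jj}|$. Therefore
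$\Gamma_j\le\Gamma\equiv1-|\rho|^2\le1$, and it suffices to bound $\Gamma$.

Let $g(x)$ be a bounded complex function of compact support. For $\im z>0$,
let $u$ be the decaying solution of $-u''+(V-z^2)u=g$ that obeys (\ref{bc}),
and put $\chi(z)=\int\bar gu\,dx$. Integration by parts gives
\be\label{parts}
\bar\chi=\int\big(|u'|^2+V|u|^2\big)dx-z^2\|u\|^2-izY|u(0)|^2 ,
\ee
where $\|\cdot\|$ is the $L^2$ norm. Multiplying by $\bar z$ and taking the
imaginary part, we find $\im(z\chi)\ge|z|^2\|u\|^2\im z$. For $g=0$ this
excludes homogeneous solutions, so $u$ exists, is unique, and is analytic in
$z$. It also shows that $\im(z\chi)$ is a nonnegative harmonic function,
which is therefore at least the Poisson integral of its boundary values. At
$z=i\eta$, (\ref{parts}) gives
$\chi\ge\eta^2\|u\|^2\ge\eta^2\chi^2/\|g\|^2$. Hence
\be\label{poisson}
\|g\|^2\ge\eta^2\chi(i\eta)\ge\frac1\pi\int_{-\infty}^\infty
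\frac{\eta^2}{\omega^2+\eta^2}\;\omega\im\chi(\omega)\,d\omega .
\ee
At real frequency the Green function is $(i/2\omega)\,\phi(x_<)f(x_>)$. It
is symmetric and is conjugated by $\omega\to-\omega$, so $\omega\im\chi$ is
even. The differential equation gives
$\im\chi=\im(\bar uu')|_\infty-\im(\bar uu')|_0$, and for $\omega>0$ the
first term is nonnegative. At $x=0$, the value and derivative of $u$ are
those of $(i/2\omega)\,\phi\int fg\,dx$, and
$\im(\bar\phi\phi')=-\omega\Gamma$. Thus
$\omega\im\chi\ge\frac14\Gamma\,|\int fg\,dx|^2$. Letting $\eta\to\infty$ in
(\ref{poisson}), we obtain
\be\label{sum}
\int_0^\infty\Gamma(\omega)\,\Big|\int fg\,dx\Big|^2d\omega\le2\pi\|g\|^2 .
\ee

Second, we place $g$ under the barrier. Choose a length $d$, and take $g=1$
on $[0,d]$, $g=-i$ on $(d,2d]$, and $g=0$ beyond. Put $B=b+2d$. On the
support of $g$ we have $V\ge\omega_l^2\equiv l(l+1)/B^2$. For
$0<\omega<\omega_l$, define $\kappa=(\omega_l^2-\omega^2)^{1/2}$. As a
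function of $x_2$, the quantity $\im[\bar f(x_1)f(x_2)]/\omega$ is the real
solution of (\ref{wave}) with value 0 and slope 1 at $x_1$. By Sturm
comparison, it is at least $\kappa^{-1}\sinh\kappa(x_2-x_1)$ for
$x_1\le x_2\le2d$. Since $|\alpha-i\beta|^2\ge4\im(\bar\alpha\beta)$ for all
complex $\alpha,\beta$,
\begin{align}
\Big|\int fg\,dx\Big|^2
&\ge4\omega\int_0^d\!dx_1\int_d^{2d}\!dx_2\,\frac{\sinh\kappa(x_2-x_1)}{\kappa}
\nonumber\\
&=4\omega\,\frac{\sinh2\kappa d-2\sinh\kappa d}{\kappa^3}
\;\ge\;4\omega d^3\Big(1+\frac y8\Big)^2 ,\label{barrier}
\end{align}
where $y=\kappa^2d^2$. In the last step we used that the fraction equals
$d^3(1+y/4+y^2/40+\cdots)$, with all coefficients positive.

Now regard $\Gamma$ as a function of $y=d^2(\omega_l^2-\omega^2)$, for both
signs of $y$, and set it to zero for $y>d^2\omega_l^2$. Since $\|g\|^2=2d$,
eqs.~(\ref{sum}) and (\ref{barrier}) give
$\int_0^\infty\Gamma\,(1+y/8)^2dy\le2\pi$. For $y\ge0$ it follows that
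$\int_y^\infty\Gamma\,dy'\le128\pi/(8+y)^2$. We use this for $y\ge4/3$,
noting that $128\pi<\frac12(28/3)^3$, and use $\Gamma\le1$ below that point.
The result is
\be\label{F}
\int_y^\infty\Gamma\,dy'\le F(y)\equiv
\begin{cases}
6-y, & y\le4/3,\\[2pt]
\frac12(28/3)^3\,(8+y)^{-2}, & y\ge4/3 .
\end{cases}
\ee
Both branches have value $14/3$ and slope $-1$ at $y=4/3$, so $F$ is
positive and convex.

Third, we sum over partial waves. With $y_0=d^2\Omega^2$, (\ref{F}) says
that $\int_0^\Omega\omega\Gamma\,d\omega\le F(d^2\omega_l^2-y_0)/2d^2$. The
intervals $[\,l^2-\frac12,(l+1)^2-\frac12\,]$ do not overlap, and have
length $2l+1$ and midpoint $l(l+1)$. Convexity therefore gives
\begin{align}
Q(\Omega)&\le\frac1{d^2}\sum_{l\ge1}(2l+1)\,
F\Big(\frac{d^2\,l(l+1)}{B^2}-y_0\Big)
\le\frac{B^2}{d^4}\int_{-y_0}^\infty F\,dy\nonumber\\
&=\frac{B^2\Omega^4}{2}\Big(1+\frac{12}{y_0}+\frac{304}{3y_0^2}\Big).
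\label{Qd}
\end{align}
The length $d$ is still free. Let $s=(b\Omega)^{2/3}+3+\sqrt8$, and choose
$y_0=2s$. Then
\be
B\Omega=b\Omega+\sqrt{8s}\le\sqrt s\,\big[(b\Omega)^{2/3}+\sqrt8\,\big]
=\sqrt s\,(s-3),
\ee
while the last bracket in (\ref{Qd}) is at most
$1+6/s+27/s^2\le(1-3/s)^{-2}$. Thus $Q\le\Omega^2s^3/2$, which is (\ref{Q}).

From (\ref{law}) and (\ref{planck}),
$P\le\int_0^\infty Q\,(-n_T')\,d\Omega/2\pi$. Insert (\ref{Q}), and apply
Minkowski's inequality in $L^3$ with the measure
$\Omega^2(-n_T')\,d\Omega/4\pi$. This yields
\be
P^{1/3}\le\Big(\frac{\pi^3b^2T^4}{15}\Big)^{1/3}
+(3+\sqrt8)\Big(\frac{\pi T^2}{12}\Big)^{1/3}.
\ee
Since $(3+\sqrt8)(5/4\pi^2)^{1/3}<2.93$, this proves (\ref{main}).

To establish (\ref{lower}), take a flat exterior, in units with $a=b=1$, and
let the interior be a second copy of it, so that $Y=f'(0)/(izf(0))$. This is
the impedance-matched emitter of \cite{MST}. Take $S=M/T$ with $M$ so large
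that $n_M$ can be replaced by $n_T$. The boundary condition gives
$|\rho|=|\re(f'/f)|/|f'/f|$, evaluated at $x=0$. With $\nu=l+\frac12$, this
is
\be
\Gamma_l=\frac1{1+q^2},\qquad q=-\frac12\frac{dA}{d\omega},
\ee
where $A=|f(0)|^2$ is given by \cite[\S10.49]{DLMF}
\be
A=\frac{\pi\omega}{2}\,|H^{(1)}_\nu(\omega)|^2
=\sum_{k=0}^{l}\frac{(2k-1)!!}{(2k)!!}\;\omega^{-2k}
\prod_{p=1}^k\Big[\nu^2-\big(p-\tfrac12\big)^2\Big].
\ee
The coefficients are positive, so $q$ is decreasing and log-convex in
$\omega$. Write $\omega=\nu-t(\nu/2)^{1/3}$. For $t<0$, termwise comparison
of $A$ with $(1-\nu^2/\omega^2)^{-1/2}$ gives
$q\le\frac12\nu^2(\omega^2-\nu^2)^{-3/2}\le\frac14|t|^{-3/2}$. At fixed $t$
and large $l$, $q\to\pi({\rm Ai\,Ai}'+{\rm Bi\,Bi}')(t)$
\cite[\S10.19(iii)]{DLMF}. This limit is $1/\sqrt3$ at $t=0$, and is
approximately $3.47<e^2/\sqrt3$ at $t=1$. By log-convexity,
$q^2\le e^{4t}/3+o(1)$ on $[0,1]$. Up to terms that vanish at large $l$, we
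then have
\begin{align}
\int_{t>0}\Gamma_l\,dt&\ge\int_0^1\frac{dt}{1+e^{4t}/3}
=\frac14\ln\frac4{1+3e^{-4}}>0.333,\\
\int_{t<0}(1-\Gamma_l)\,dt&\le\int_0^\infty
\min\Big(\frac14,\frac1{16t^3}\Big)dt=\frac38\,4^{-1/3}<0.237 .
\end{align}
Replacing each $\Gamma_l$ by a unit step at $\omega=\nu$ would give
$\sum_j\Gamma_j=2\omega^2+{\cal O}(\omega+1)$, and so
$P=P_{SB}+{\cal O}(T^3)$. Because $\omega n_T(\omega)$ is decreasing, the
true power exceeds this by at least
\be
\frac{0.09}{\pi}\sum_{l\ge1}2\nu\,(\nu/2)^{1/3}\,\nu\,n_T(\nu)-{\cal O}(T),
\ee
where the last term accounts for finitely many low multipoles. At large $T$
the sum becomes an integral, and the excess is asymptotic to
$0.18\,(2^{1/3}\pi)^{-1}\int_0^\infty\nu^{7/3}n_T\,d\nu
\approx0.070\,P_{SB}\,T^{-2/3}$. This proves (\ref{lower}).

We can now assess the scenario of \cite{Plaga}. There the hole is
five-dimensional until its radius $R$ reaches $L$, at a mass
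$M_L=0.54$~kg for $L=10^{-5}$~cm. It then gains mass at nearly fixed radius,
with a transition region extending to about $6L$. We take $b=10L$ to enclose
this region. The five-dimensional Bekenstein-Hawking entropy is
$S=4\pi MR/3$.

Suppose first that $S/M$ is nondecreasing. This is the statement that the
free energy $M-S/S'$ is nonnegative, and it holds in particular if $S$ is
convex with $S(0)=0$, as for negative specific heat. Then (\ref{T}) holds
with $T=M/S$, and hence with $T=3/(4\pi L)$ for every $M\ge M_L$. Whatever
the geometry and entropy in the transition region, (\ref{main}) gives
\be\label{number}
P<0.013\ {\rm W}\times\Big(\frac{10^{-5}\,{\rm cm}}{L}\Big)^2 .
\ee
This is larger than the estimate of \cite{GMc}, since it is a ceiling for
all interiors of a much larger sphere and the constant 3 in (\ref{main}) is
not optimized. It is nevertheless eighteen orders of magnitude below the
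power that \cite{Plaga} needs to halt accretion. If one trusts the
five-dimensional entropy only up to $R=L/10$, the coefficient in
(\ref{number}) is still less than 20~W.

The luminosity law of \cite{Plaga} can be excluded even without the
condition on $S/M$. Let $S$ be any continuous nondecreasing function, let
$S(M_2)>S(M_1)$, and let $b$ be an optical radius for all masses in
$[M_1,M_2]$. Put $T=M_2/[S(M_2)-S(M_1)]$. The function $S(M)-M/T$ equals
$S(M_1)$ at $M_2$, and is at most $S(M_1)$ on $[0,M_1]$. Its maximum over
$[0,M_2]$ is therefore attained somewhere in $[M_1,M_2]$, and at that mass
(\ref{T}) holds. Thus
\be\label{entropy}
\inf_{M_1\le M\le M_2}P(M)\le\Pm\Big(b,\frac{M_2}{S(M_2)-S(M_1)}\Big).
\ee
If the power increases with mass, this bounds $P(M_1)$ using the entropy at
just two masses. For $L=10^{-5}$~cm, take $M_2=M_L$ and $M_1=M_L/4$. The
Bekenstein-Hawking values give $T=6/(7\pi L)$, and the right side of
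(\ref{entropy}) is below $0.02$~W. The law of \cite{Plaga},
$P=5.2\times10^{16}\,{\rm W}\times M/{\rm kg}$, makes the left side
$7\times10^{15}$~W. To reconcile the two, the entropy gained between these
masses would have to be less than $3\times10^{-5}$ of the Bekenstein-Hawking
value, for a hole whose radius exceeds $10^{11}$ fundamental lengths.

What, then, produces the large power? Ref.~\cite{CH} multiplies $n_M$ by a
free coefficient, meant to describe departures from the area law. This is
fixed by matching to the four-dimensional Hawking power at a reference mass,
which \cite{Plaga} takes to be $1.9\times10^5$~kg. As \cite{GMc} observed,
the four-dimensional formula does not apply at that mass. But the
coefficient is not free at any mass. When $e^S$ is the actual density of
states, departures from the area law are already contained in $S$.
Microscopic reversibility equates the emission probability at $M$ to
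$e^{S(M-\omega)-S(M)}$ times the absorption probability at $M-\omega$, and
the gray-body factor is absorption minus stimulated emission. With gray-body
factors held fixed, as in \cite{CH}, this reads
\be\label{balance}
n_M(\omega)=e^{S(M-\omega)-S(M)}\,\big[1+n_{M-\omega}(\omega)\big].
\ee
Iteration gives (\ref{law}), with coefficient one. Indeed, the entropy that
\cite{CH} adopts for the warped case is $S=M/m_{\rm eff}$ with
$m_{\rm eff}\lesssim10^{-20}$~eV, for which (\ref{main}) gives
$P<10^{-41}$~W. The claimed power comes entirely from the normalization.

In addition, the power cannot be carried by fermions. Consider a free Dirac
field of any mass $m$, with passivity now meaning that the probability flux
at $x=0$ is inward. For each $k=1,2,\ldots$ there are $4k$ partial waves,
obeying
\be\label{dirac}
u'=-Wu+(\omega+\mu)v,\qquad v'=Wv-(\omega-\mu)u ,
\ee
with $W=kN/r$ and $\mu=\pm mN$. The flux is $J=2\im(\bar uv)$, and negative
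$\omega$ describes antiparticles. Let $f=(u,v)$ be the outgoing solution
with $J=1$. If $\psi$ is the response to a two-component source $g$, and
$\chi=\int g^\dagger\psi\,dx$, integration by parts gives
$\im\chi=\|\psi\|^2\im z+\frac12[J_\psi(\infty)-J_\psi(0)]$. Thus
$\im\chi\ge0$ and $|\chi(i\eta)|\le\|g\|^2/\eta$, while at real frequency
$-J_\psi(0)=\Gamma\,|\int f\cdot g\,dx|^2$. The Poisson inequality again
gives (\ref{sum}), now with the integral over $|\omega|>m$.

For a real solution of (\ref{dirac}) with $W^2-\omega^2\ge\kappa^2$, the
Cauchy-Schwarz inequality gives
\be
(v^2-u^2)'=2W(u^2+v^2)-4\omega uv\ge2\kappa\,|v^2-u^2| ,
\ee
independently of the mass. The real solution $2\im[\bar u(x_1)f(x_2)]$
equals $(0,1)$ at $x_2=x_1$, so
$2\im[\bar u(x_1)v(x_2)]\ge e^{\kappa(x_2-x_1)}$. Take $g=(1,0)$ on $[0,d]$
and $g=(0,-i)$ on $(d,2d]$. Arguing as in (\ref{barrier}), we get
$|\int f\cdot g\,dx|^2\ge2d^2e^{\kappa d}$.

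For $k\ge4b\Omega$, choose $d=k/(8\Omega)$. Then $W\ge2\Omega$ on $[0,2d]$,
so we may use $\kappa=\sqrt3\,\Omega$ for $|\omega|\le\Omega$, and find
$\int_{m<|\omega|<\Omega}\Gamma\,d\omega\le(16\pi\Omega/k)\,e^{-\sqrt3k/8}$.
These waves together contribute less than $930\,\Omega$. The others, with
$\Gamma\le1$, contribute at most $(64b^2\Omega^2+16b\Omega)\,\Omega$. Hence
$Q(\Omega)\le\Omega^2(65b^2\Omega^2+1000)$. For fermions the plus sign in
(\ref{balance}) becomes a minus, so $n_M\le e^{-|\omega|/T}$, and
\be
P_{\rm Dirac}\le\frac1{2\pi T}\int_m^\infty
\Omega^2\big(65\,b^2\Omega^2+1000\big)\,e^{-\Omega/T}d\Omega .
\ee
With the parameters of (\ref{number}) and $L=10^{-5}$~cm, this is below
$0.1$~W for each neutrino species. For electrons $m/T\approx10^6$, and the
power is negligible.

Finally, we note the relation to earlier work on wave absorption.
Eq.~(\ref{sum}) is a form of the oscillator-strength sum rule. The idea of
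combining a sum rule with barrier penetration goes back to Teichmann and
Wigner \cite{TW}, and bandwidth limits on spherical waves to Chu and Fano
\cite{CF}. Sum rules for individual multipoles are studied in
\cite{BGN,KSH}, and the role of tunneling in limiting the number of
radiating channels is emphasized in \cite{MKM}. Corrections with exponent
$2/3$ are familiar for homogeneous spheres \cite{NW}. As for the total
power, Purcell's sum rule \cite{Purcell} implies a bound of order $b^3T^5$
for ordinary grains. This is stronger than (\ref{main}) at small $bT$, but
exceeds the blackbody value by a factor of order $bT$ at large $bT$. The
bounds of \cite{Molesky} do scale with area, but depend on the material
susceptibility, and \cite{BB} concluded that emission by a finite body has
in principle no upper limit. Eq.~(\ref{main}) shows that causality supplies
one. We know of no earlier bound that is independent of the interior and has
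the Stefan-Boltzmann coefficient.

Our bounds concern emission into empty space by a nonrotating, neutral hole,
which is the quantity disputed in \cite{Plaga,GMc}. They do not cover
massive bosons or bulk gravitons, nor the separate question, also raised in
\cite{Plaga}, of stopping black holes in white dwarfs. Some input on the
entropy is unavoidable, since an ordinary hot body satisfies (i) and (ii).

We conclude that neither microcanonical statistics nor the unknown geometry
of the transition region can support the luminosity law of \cite{Plaga}. The
objection of \cite{GMc} holds without the assumptions that were contested.

\end{document}
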